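\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}

\subjclass[2020]{Primary 81V55; Secondary 35P30, 58E05}
\keywords{Hartree-Fock equations, Critical values, Excited states, Rydberg series}
\title[Hartree-Fock critical values and Rydberg series]{Critical values of the Hartree-Fock energy functional for all electron configurations and the Rydberg formula at excited energy thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We consider the Hartree-Fock energy functional of $N$ electrons in a molecule of total nuclear charge $Z\geq N$, with no restriction on the energy. We assign a critical value to every electron configuration and determine how these values are distributed. They form a well-ordered set of order type $\omega^N$, and their accumulation points are exactly the corresponding values for fewer electrons. Below each value $\tau$ of the ion with $N-1$ electrons they follow the Rydberg formula $\tau-(Z-N+1)^2/(4n^2)$, and the $n$-th shell has the hydrogenic multiplicity $n^2$ up to a logarithmic error. The proof uses operations that add and remove one electron in the cohomology of the Grassmannian, together with the invariance of min-max values under a penalty on the charge far from the nuclei.
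\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
The subject of this paper is the distribution of the critical values of the Hartree-Fock energy functional. Consider $N\geq1$ electrons and $M$ nuclei with charges $Z_j\in\mathbb N$ at points $\bar x_j\in\mathbb R^3$. We assume throughout that
$$Z:=Z_1+\dots+Z_M\geq N.$$
Put $V(x):=-\sum_jZ_j\lvert x-\bar x_j\rvert^{-1}$ and $h:=-\Delta+V$. For a tuple $\Phi=(\varphi_1,\dots,\varphi_N)$ of complex valued functions in $H^1=H^1(\mathbb R^3)$, the functional is
\begin{gather*}
\E_N(\Phi):=\sum_{i=1}^N\langle\varphi_i,h\varphi_i\rangle+\sum_{i<l}D(\varphi_i,\varphi_l),\\
D(u,v):=\frac12\iint\frac{\lvert u(x)v(y)-v(x)u(y)\rvert^2}{\lvert x-y\rvert}\,dxdy.
\end{gather*}
The Fock operator is defined by $\langle u,\F(\Phi)u\rangle:=\langle u,hu\rangle+\sum_iD(\varphi_i,u)$. In terms of the density $\rho:=\sum_i\lvert\varphi_i\rvert^2$ it satisfies
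\begin{equation}\label{Fock}
h\leq\F(\Phi)\leq h+\rho*\lvert x\rvert^{-1}.
\end{equation}

If $\Phi$ is orthonormal in $L^2$, then $\E_N(\Phi)$, $\F(\Phi)$ and $\rho$ depend only on the span $W$ of $\Phi$. We therefore regard $\E_N$ as a function on the Grassmannian $G_N$ of $N$-dimensional subspaces of $H^1$, with the topology induced by $H^1$ convergence of orthonormal bases. By convention $G_0$ is a point and $\E_0=0$. A critical point $W\in G_N$ is called a \emph{solution}. It has an orthonormal basis satisfying the Hartree-Fock equation
\begin{equation}\label{HF}
\F(W)\varphi_i=\epsilon_i\varphi_i,\quad1\leq i\leq N,
\end{equation}
and the $\epsilon_i$ are its orbital energies. For $W'\in G_{N-1}$ and a unit vector $u\perp W'$ we have Koopmans' identity
\begin{equation}\label{Koop}
\E_N(W'\oplus\mathbb Cu)=\E_{N-1}(W')+\langle u,\F(W')u\rangle.
\end{equation}

Lieb and Simon \cite{LS} showed that $J(N):=\inf\E_N$ is attained. Lions \cite{Li} found a sequence of critical values tending to $0$, and Lewin \cite{Le} found one tending to the first threshold $J(N-1)$ from below. Ashida \cite{As} proved that only finitely many critical values lie below any constant smaller than $J(N-1)$, and later described the corresponding sets of solutions \cite{As2}. Jeon and Jin \cite{JJ} extended Lewin's theorem to interactions of either sign, again below the first threshold. As far as we know, $J(N-1)$ and $0$ are the only accumulation points of critical values that have been exhibited, and no rate of convergence to $J(N-1)$ has been proved.

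Spectroscopy suggests a much richer picture. There should be a state for each way of distributing the electrons over one-electron levels. When the outermost electron is excited further and further, the energies should form a Rydberg series converging to the energy of the remaining ion. This ion may itself be excited, and then the series converges to a threshold above $J(N-1)$. Since \eqref{HF} is nonlinear, spectral theory does not provide such states. The usual critical point theory does not provide them either, because the Palais-Smale condition fails above $J(N-1)$; see \cite{Li,Le}.

Our main result is that this picture holds for the Hartree-Fock functional. To each configuration $k=(k_1<\dots<k_N)$ we attach a critical value $e(k)$. As $k_N\to\infty$, it increases to $e(k_1,\dots,k_{N-1})$ according to the Rydberg formula. Thus the critical values contain Rydberg series nested to depth $N$, and we show that the values $e(k)$ accumulate in no other way. The lowest series converges to $J(N-1)$, as in Lewin's theorem, and the configurations with $k_1\to\infty$ give critical values tending to $0$, as in Lions' theorem.

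The values $e(k)$ are min-max values of cohomology classes of $G_N$. These classes are symmetric polynomials in $N$ variables, and we read the configuration from the leading monomial. To compare $N$ with $N-1$ electrons we use two operations. Adding an electron far from the others gives upper bounds. Integrating over the choice of one orbital in $W$ gives lower bounds. For the two bounds to agree with the precision of one Rydberg shell, the ion must be localized, although it is only known through a min-max problem. We achieve this by penalizing its charge outside a large ball. The critical points of the penalized functional decay so fast that they do not feel the penalty, and the finiteness theorem of \cite{As} then shows that the min-max value does not move.

Several ideas come from earlier work. Rajeev \cite{Ra} suggested, without proof, that Morse theory on the Grassmannian should produce Hartree-Fock excited states matching the particle-hole excitations. Indexing nonlinear spectra by cohomology classes is the point of view of Gromov \cite{Gr}. Recovering compactness from a bound on the Morse index is due to Lions \cite{Li}; see also \cite{FG}. The bounds in Theorem \ref{Main} (ii) extend to all thresholds the comparison with $N-1$ electrons made in \cite{Le}. A different notion of excited state, defined by orthogonality constraints, was studied by L\'eon \cite{Leo}.

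The values $e(k)$ are all the min-max values of homogeneous cohomology classes (Remark \ref{canon}), but $\E_N$ may have further critical values. We do not settle the question, raised in \cite{As}, whether the set of all critical values is countable.

Section \ref{sec2} contains the statements. The topological and analytic lemmas are collected in Section \ref{sec3}, and the theorems are proved in Section \ref{sec4}.

\section{Main results}\label{sec2}
Let $\lambda_0\leq\lambda_1\leq\cdots$ be the negative eigenvalues of $h$, repeated according to multiplicity. There are infinitely many, and they tend to $0$. A \emph{configuration} of $N$ electrons is a tuple $k=(k_1,\dots,k_N)$ of integers with $0\leq k_1<\dots<k_N$. We write
$$k':=(k_1,\dots,k_{N-1}),\qquad\lvert k\rvert:=\sum_{i=1}^N(k_i-i+1).$$

We use singular homology and cohomology with coefficients in $\mathbb F_2$. The ring $H^*(G_N)$ is the ring $\Lambda_N$ of symmetric polynomials over $\mathbb F_2$ in variables $t_1,\dots,t_N$ of degree $2$; see Subsection \ref{minmax}. The elementary symmetric polynomials are the Chern classes modulo $2$ of the tautological bundle, whose fibre over $W$ is $W$. For a homogeneous class $\alpha\neq0$ and a continuous function $f$ on $G_N$ which is bounded below, put
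$$c(\alpha,f):=\inf\Big\{\max_{\lvert z\rvert}f:\ z\text{ is a cycle in }G_N,\ \langle\alpha,z\rangle\neq0\Big\},$$
where $\lvert z\rvert$ is the support of $z$. We abbreviate $c(\alpha):=c(\alpha,\E_N)$.

\begin{dfn}
Order the monomials lexicographically with $t_N>\dots>t_1$. Let $\A_k$ be the finite nonempty set of homogeneous $\alpha\in\Lambda_N$ with leading monomial $\prod_it_i^{k_i-i+1}$. We define
$$e(k):=\max_{\alpha\in\A_k}c(\alpha),\qquad\Sigma_N:=\{e(k):k\text{ is a configuration of }N\text{ electrons}\},$$
with $e(\emptyset):=0$ and $\Sigma_0:=\{0\}$.
\end{dfn}

In particular $e(0,1,\dots,N-1)=c(1)=J(N)$.

\begin{thm}\label{Main}
Let $k$ be any configuration of $N$ electrons.
\begin{itemize}
\item[(i)] There is a solution with energy $e(k)$, negative orbital energies, and Morse index at most $2\lvert k\rvert$.
\item[(ii)] We have $e(k')+\lambda_{k_N}\leq e(k)<e(k')$.
\item[(iii)] We have $e(k',k_N)\leq e(k',k_N+1)$. If equality holds, then infinitely many solutions have this energy.
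\end{itemize}
\end{thm}

\begin{thm}\label{Order}
Each element of $\Sigma_N$ is the energy of only finitely many configurations. The set of accumulation points of $\Sigma_N$ is $\Sigma_0\cup\dots\cup\Sigma_{N-1}$. Moreover $\Sigma_N$ is well-ordered by $<$, and its order type is $\omega^N$.
\end{thm}

For $N\geq2$ it follows that the critical values have infinitely many accumulation points already in the interval $(J(N-1),J(N-2))$.

Next we describe each series quantitatively. Put
$$q:=Z-N+1,\qquad P_n:=1^2+2^2+\dots+n^2.$$
If the eigenvalues of $-\Delta-q/\lvert x\rvert$ are numbered by $m=0,1,\dots$, then those with $P_{n-1}\leq m<P_n$ form the $n$-th shell and equal $-q^2/(4n^2)$.

\begin{thm}\label{Ryd}
Let $k'$ be any configuration of $N-1$ electrons. For configurations $(k',m)$ define $\nu(m)>0$ by
$$e(k',m)=e(k')-\frac{q^2}{4\nu(m)^2}.$$
There is a constant $C$ such that, for all integers $n\geq2$ and all $0<\delta\leq1/2$, we have $\lvert\nu(m)-n\rvert\leq\delta$ whenever
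\begin{equation}\label{range}
P_{n-1}+C\delta^{-2}(\log n)^2\leq m\leq P_n-C\delta^{-2}(\log n)^2.
\end{equation}
Moreover $\nu(m)=(3m)^{1/3}+O(1)$ as $m\to\infty$.
\end{thm}

\begin{cor}\label{Count}
Let $\tau\in\Sigma_{N-1}$.
\begin{itemize}
\item[(i)] There is a constant $C$ such that, for $n\geq2$ and $0<\delta\leq1/2$, at least $n^2-C\delta^{-2}(\log n)^2$ distinct solutions have energies in
$$\Big[\tau-\frac{q^2}{4(n-\delta)^2},\ \tau-\frac{q^2}{4(n+\delta)^2}\Big].$$
\item[(ii)] Suppose that $\tau$ is isolated in $\Sigma_0\cup\dots\cup\Sigma_{N-1}$ and is the energy of exactly $g$ configurations of $N-1$ electrons. For small fixed $\eta>0$,
$$\#\{k:\tau-\eta\leq e(k)\leq\tau-s\}=\frac{gq^3}{24\,s^{3/2}}+O(s^{-1})\quad\text{as }s\downarrow0.$$
\end{itemize}
\end{cor}

\begin{rem}\label{canon}
The set $\Sigma_N$ and its multiplicities do not depend on the ordering of the monomials. The classes of degree $2p$ that vanish on $\{\E_N<c\}$ form a vector space. Its dimension is the number of leading monomials occurring in it, which is $\#\{k:\lvert k\rvert=p,\ e(k)\geq c\}$. Hence $\#\{k:\lvert k\rvert=p,\ e(k)<c\}$ is the rank of $H_{2p}(\{\E_N<c\})\to H_{2p}(G_N)$, and $\Sigma_N$ is the set of all numbers $c(\alpha)$.
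\end{rem}

\begin{rem}
If $D$ is replaced by $0$, then $e(k)=\lambda_{k_1}+\dots+\lambda_{k_N}$, which explains the word configuration. The lower bound follows from Lemma \ref{remove}. For the upper bound, let $U_m$ be spanned by the eigenfunctions numbered $0,\dots,m$. Every $\alpha\in\A_k$ is nonzero on the Schubert cycle $\{W:\dim(W\cap U_{k_i})\geq i\text{ for all }i\}$, where the energy is at most $\sum_i\lambda_{k_i}$.
\end{rem}

\section{Some preliminaries}\label{sec3}
We write $\lVert\cdot\rVert$ for the $L^2$ norm and $r:=\lvert x\rvert$. Orthogonality refers to $L^2$ unless stated otherwise. We shall use the IMS formula: if $\zeta^2+\xi^2=1$, then
$$\lVert\nabla(\zeta u)\rVert^2+\lVert\nabla(\xi u)\rVert^2=\lVert\nabla u\rVert^2+\int(\lvert\nabla\zeta\rvert^2+\lvert\nabla\xi\rvert^2)\lvert u\rvert^2.$$
Since $D\geq0$ and $V$ is infinitesimally form bounded, an upper bound on $\E_N(W)$ gives an $H^1$ bound on the orthonormal bases of $W$.

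\subsection{Min-max values}\label{minmax}
Let $X_1\subset X_2\subset\cdots$ be finite dimensional subspaces of $C_0^\infty(\mathbb R^3)$ whose union is dense in $H^1$. Let $\Pi_j$ be the $H^1$-orthogonal projection onto $X_j$, and let $G_N(X_j)\subset G_N$ be the Grassmannian of $X_j$. On a compact subset of $G_N$ and for large $j$, the maps
$$W\mapsto(1-s+s\Pi_j)W,\quad0\leq s\leq1,$$
give a deformation into $G_N(X_j)$, and they tend to the identity uniformly as $j\to\infty$. Hence $G_N$ has the homology of the infinite complex Grassmannian, and $H^*(G_N)=\Lambda_N$; see \cite[\S14]{MS}. For the same reason, the min-max values $c_j(\alpha,f)$ defined with cycles in $G_N(X_j)$ are finite for large $j$ and decrease to $c(\alpha,f)$.

Because the coefficients form a field,
\begin{equation}\label{vanish}
\alpha\text{ vanishes on }\{f<c\}\quad\Longleftrightarrow\quad c\leq c(\alpha,f).
\end{equation}
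In particular $c(\alpha\beta,f)\geq c(\alpha,f)$. Clearly $c(\alpha,f)$ is monotone in $f$ and $1$-Lipschitz for the supremum norm. We also recall that if $\alpha$ vanishes on one open set and $\beta$ on another, then $\alpha\beta$ vanishes on their union.

\begin{lem}\label{Gal}
Let $0\neq\alpha\in H^d(G_N)$, and let $f$ be continuous, bounded below, and smooth on each $G_N(X_j)$. For large $j$ there are critical points $W_j$ of $f$ on $G_N(X_j)$, of Morse index at most $d$, such that $f(W_j)\to c(\alpha,f)$.
\end{lem}
\begin{proof}
Put $c:=c_j(\alpha,f)$ and work on the closed manifold $G_N(X_j)$. Suppose first that $f$ is a Morse function. If it had no critical point of index $d$ at level $c$, then $H^d(\{f<c+\eta\},\{f<c-\eta\})$ would vanish for small $\eta$. Restriction from the first set to the second would then be injective in degree $d$, contrary to \eqref{vanish}. For general $f$, approximate it in $C^2$ by Morse functions and take a limit of the critical points. The Morse index cannot increase in the limit.
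\end{proof}

\subsection{Convergence of critical points and localization}
We shall use the following theorem of Ashida.

\begin{lem}[{\cite[Theorem 2.1]{As}}]\label{Ash}
For $\epsilon>0$ let $\Gamma(\epsilon)$ be the set of energies of those solutions whose orbital energies are all less than $-\epsilon$. Then $\Gamma(\epsilon)$ is finite.
\end{lem}

Let $\chi_L$ be the indicator function of $\{r\geq L\}$, and put $\mu_L(W):=\int\chi_L\rho$. The next lemma allows two perturbations of $\E_N$. One is a function of $\mu_L$. The other, needed only for Theorem \ref{Main} (iii), has the form
\begin{equation}\label{psi}
\psi(W):=\beta\big(\lvert\det(\langle g_i,\varphi_l\rangle)_{i,l}\rvert^2\big),
\end{equation}
where $\beta$ is smooth, $g_1,\dots,g_N\in L^2$, and $(\varphi_l)$ is an orthonormal basis of $W$.

\begin{lem}\label{Conv}
For every integer $d\geq0$ there are constants $\epsilon,\kappa,L_0>0$ and a choice of $(X_j)$ with the following property. Let $L\geq L_0$ and $a\geq-\epsilon$. Let $\theta$ be smooth with $0\leq\theta'\leq1$ and $\theta=0$ on $(-\infty,e^{-\kappa L}]$. Let $\psi$ be as in \eqref{psi} and let $s_j\to0$. Suppose that, for infinitely many $j$, $W_j$ is a critical point of Morse index at most $d$ of
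$$f_j:=\E_N+a\,\theta\circ\mu_L+s_j\psi$$
on $G_N(X_j)$, and that $f_j(W_j)\to c$. Then a subsequence converges in $G_N$ to a solution $W$ of \eqref{HF} with $\E_N(W)=c$ and $\epsilon_i\leq-2\epsilon$ for all $i$. If $a=0$ and all $s_j=0$, the Morse index of $W$ is at most $d$.
\end{lem}
\begin{proof}
\textit{Step 1}. Take an $(N+d+1)$-dimensional space of smooth radial functions supported in $1<r<2$, and dilate it by a large factor. We obtain a space $Y$ supported outside a ball that contains the nuclei, and a number $\epsilon>0$, such that
$$\langle v,(-\Delta-q/r)v\rangle\leq-2\epsilon\lVert v\rVert^2,\quad v\in Y.$$
Choose $X_1\supset Y$, and choose $L_0$ so large that $\chi_{L_0}v=0$ for $v\in Y$. By \eqref{Fock} and Newton's theorem, every $W'\in G_{N-1}$ satisfies
\begin{equation}\label{Newton}
\langle v,\F(W')v\rangle\leq\langle v,(-\Delta-q/r)v\rangle,\quad v\in Y.
\end{equation}

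Put $a_j:=a\theta'(\mu_L(W_j))$. This sequence is bounded and $a_j\geq-\epsilon$. Choose an orthonormal basis $(\varphi_i^j)$ of $W_j$ which diagonalizes the form of $\F(W_j)+a_j\chi_L$ on $W_j$, and call the eigenvalues $\epsilon_i^j$. The first two derivatives of $\psi$ are bounded on bounded subsets of $(L^2)^N$. Since $W_j$ is critical, it follows that
\begin{equation}\label{approx}
\lvert\langle v,(\F(W_j)+a_j\chi_L-\epsilon_i^j)\varphi_i^j\rangle\rvert\leq C\lvert s_j\rvert\lVert v\rVert,\quad v\in X_j.
\end{equation}

Fix $i$, and let $W'$ be the span of the $\varphi_l^j$ with $l\neq i$. For a unit vector $v\in Y\cap W_j^\perp$, replace $\varphi_i^j$ by $\varphi_i^j\cos s+v\sin s$. We have $\chi_Lv=0$ and $\F(W')\varphi_i^j=\F(W_j)\varphi_i^j$. Hence, by \eqref{Koop}, the second derivative of $f_j$ at $s=0$ is
$$2\big(\langle v,\F(W')v\rangle-\epsilon_i^j\big)+O(s_j).$$
The real dimension of $Y\cap W_j^\perp$ exceeds $d$, so this number is nonnegative for some $v$. By \eqref{Newton}, $\epsilon_i^j\leq-2\epsilon+o(1)$. We also have $\epsilon_i^j\geq\lambda_0-\epsilon$.

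\medskip
\noindent\textit{Step 2}. The $\varphi_i^j$ are bounded in $H^1$. Pass to a subsequence along which $\varphi_i^j\to\varphi_i$ weakly in $H^1$, in $L^2_{\mathrm{loc}}$ and almost everywhere, while $\epsilon_i^j\to\epsilon_i\leq-2\epsilon$ and $a_j\to a_\infty\geq-\epsilon$. The Coulomb potential is form compact relative to $-\Delta$. Hence the functions $(\overline{\varphi_l^j}\varphi_i^j)*\lvert x\rvert^{-1}$, which are uniformly bounded, converge pointwise to $(\overline{\varphi_l}\varphi_i)*\lvert x\rvert^{-1}$. Passing to the limit in \eqref{approx} for fixed $v\in\bigcup_jX_j$, we obtain
\begin{equation}\label{limit}
(\F(\Phi)+a_\infty\chi_L-\epsilon_i)\varphi_i=0\quad\text{in }H^{-1},
\end{equation}
where $\Phi=(\varphi_1,\dots,\varphi_N)$. Testing with $\varphi_i$ and summing gives
$$\sum_i\Big(\lVert\nabla\varphi_i\rVert^2+\int(a_\infty\chi_L-\epsilon_i)\lvert\varphi_i\rvert^2\Big)+\int V\rho+2\sum_{i<l}D(\varphi_i,\varphi_l)=0.$$
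By \eqref{approx}, the same expression evaluated at $(\varphi_i^j)$ tends to $0$. The term containing $V$ converges, and the terms $D$ are lower semicontinuous by Fatou's lemma. The upper limit of the first sum is therefore at most its value at $\Phi$. Since $a_\infty\chi_L-\epsilon_i\geq\epsilon$, this sum is the square of an equivalent Hilbert norm on $(H^1)^N$. Thus $\varphi_i^j\to\varphi_i$ strongly in $H^1$, and $W_j\to W:=\operatorname{span}\Phi$ in $G_N$.

\medskip
\noindent\textit{Step 3}. Put $\kappa:=\sqrt\epsilon/2$, and choose $R$ so that $V\geq-\epsilon/2$ for $r\geq R$. Let $\zeta_0$ be a smooth function equal to $0$ for $r\leq R$ and to $1$ for $r\geq R+1$. For $T>R+1$ put $\zeta:=\zeta_0e^{\kappa\min(r,T)}$. Test \eqref{limit} with $\zeta^2\varphi_i$, take real parts and sum over $i$. The interaction contributes
$$\sum_{i<l}\iint\zeta(x)^2\frac{\lvert\varphi_i(x)\varphi_l(y)-\varphi_l(x)\varphi_i(y)\rvert^2}{\lvert x-y\rvert}\,dxdy\geq0,$$
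and the kinetic term contributes at least $-\int\lvert\nabla\zeta\rvert^2\rho$. Hence
$$\frac\epsilon2\int\zeta^2\rho\leq\int\lvert\nabla\zeta\rvert^2\rho\leq\frac\epsilon4\int\zeta^2\rho+C,$$
where $C$ depends only on $\epsilon$, $V$ and $N$. Letting $T\to\infty$ and enlarging $L_0$, we find $\mu_L(W)\leq e^{-\kappa L}$. Both $\theta$ and $\theta'$ therefore vanish at $\mu_L(W)$. This gives $a_\infty=0$ and $\E_N(W)=c$, so that \eqref{limit} is the equation \eqref{HF}.

Finally, the Hessian of $\E_N$ at a critical point of $G_N$ or $G_N(X_j)$ is the form
$$d^2\E_N(\Phi)[\mathbf v,\mathbf v]-2\sum_i\epsilon_i\lVert v_i\rVert^2,\quad\mathbf v=(v_1,\dots,v_N),\ v_i\perp W.$$
It depends continuously on $\Phi,\mathbf v\in(H^1)^N$ and on the $\epsilon_i$. Take a finite dimensional space on which it is negative definite at $W$. Applying $\Pi_j$ and then the projection onto $W_j^\perp$ gives, for large $j$, such a space of the same dimension at $W_j$. This proves the last assertion.
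\end{proof}

The next lemma shows that a min-max value is almost insensitive to the charge outside a large ball.

\begin{lem}\label{Stab}
Let $0\neq\alpha\in H^d(G_N)$, and let $\epsilon,\kappa,L_0$ be as in Lemma \ref{Conv}. For $L\geq L_0$ and $a\geq-\epsilon$,
$$\lvert c(\alpha,\E_N+a\mu_L)-c(\alpha)\rvert\leq2\lvert a\rvert e^{-\kappa L}.$$
\end{lem}
\begin{proof}
Choose $\theta$ as in Lemma \ref{Conv} with $\theta'=1$ on $[2e^{-\kappa L},\infty)$. Then $\lvert\theta\circ\mu_L-\mu_L\rvert\leq2e^{-\kappa L}$. The function $a\mapsto c(\alpha,\E_N+a\,\theta\circ\mu_L)$ is continuous on $[-\epsilon,\infty)$. By Lemmas \ref{Gal} and \ref{Conv} its values lie in $\Gamma(\epsilon)$, which is finite by Lemma \ref{Ash}. Hence it is constant and equal to $c(\alpha)$.
\end{proof}

\begin{lem}\label{Loc}
In the setting of Lemma \ref{Stab} there is a constant $C$ with the following property. For all large $L$ there is a cycle $z$ with $\langle\alpha,z\rangle\neq0$ such that every $W\in\lvert z\rvert$ consists of functions supported in $\{r\leq L+1\}$ and satisfies
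$$\E_N(W)\leq c(\alpha)+Ce^{-\kappa L}.$$
\end{lem}
\begin{proof}
Choose smooth $\zeta,\xi\geq0$ with $\zeta^2+\xi^2=1$, $\zeta=1$ for $r\leq L$ and $\zeta=0$ for $r\geq L+1$, with gradients bounded independently of $L$. Suppose that $\E_N(W)\leq c(\alpha)+1$ and $\mu_L(W)\leq1/2$. Then $(1-s+s\zeta)W$ has dimension $N$ for $0\leq s\leq1$. We claim that
\begin{equation}\label{cut}
\E_N(\zeta W)\leq\E_N(W)+C_1\mu_L(W),
\end{equation}
with $C_1$ independent of $W$ and of large $L$.

Choose an orthonormal basis $\Phi$ of $W$ for which the $\zeta\varphi_i$ are mutually orthogonal. By the IMS formula and the boundedness of $V$ on $\{r\geq L\}$, the one-body energy of $\zeta\Phi$ exceeds that of $\Phi$ by at most $C\mu_L(W)$. Also $D(\zeta\varphi_i,\zeta\varphi_l)\leq D(\varphi_i,\varphi_l)$. Normalizing the $\zeta\varphi_i$ multiplies each term of $\E_N$ by $1+O(\mu_L(W))$, and these terms are bounded because $\Phi$ is bounded in $H^1$. This proves \eqref{cut}.

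Now fix $a\geq\max\{C_1,\,2(c(\alpha)+1-J(N))\}$. By Lemma \ref{Stab} there is a cycle on which $\alpha$ is nonzero and
$$\E_N+a\mu_L\leq c(\alpha)+3ae^{-\kappa L}.$$
For large $L$ we have $\E_N\leq c(\alpha)+1$ and $\mu_L\leq1/2$ on its support. Its image under $W\mapsto\zeta W$ is homologous to it, and has the required properties by \eqref{cut}.
\end{proof}

We shall apply Lemmas \ref{Stab} and \ref{Loc} to $N-1$ electrons. For $N=1$ the resulting statements about $G_0$ are trivial.

\subsection{Adding and removing an electron}
Let $k=(k',m)$ be a configuration and put $p:=m-N+1$. Every $\alpha\in\A_k$ has the form
\begin{equation}\label{top}
\alpha=\alpha't_N^p+\sum_{j<p}\alpha_jt_N^j,\qquad\alpha'\in\A_{k'},\quad\alpha_j\in\Lambda_{N-1}.
\end{equation}

\begin{lem}\label{add}
Let $\alpha$ and $\alpha'$ be as in \eqref{top}. Let $z$ be a cycle in $G_{N-1}$ with $\langle\alpha',z\rangle\neq0$, and let $U\subset H^1$ be a subspace of dimension $p+1$ orthogonal to every $W'\in\lvert z\rvert$. Then
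$$c(\alpha)\leq\max\{\E_{N-1}(W')+\langle u,\F(W')u\rangle:W'\in\lvert z\rvert,\ u\in U,\ \lVert u\rVert=1\}.$$
\end{lem}
\begin{proof}
Let $\mathbb P(U)$ be the projective space of $U$. Consider the map $(W',\ell)\mapsto W'\oplus\ell$ from $\lvert z\rvert\times\mathbb P(U)$ to $G_N$. By the Whitney sum formula the pull-back of $\alpha$ is given by \eqref{top}, where $t_N$ is the generator of $H^2(\mathbb P(U))$. Its value on $z\times[\mathbb P(U)]$ is $\langle\alpha',z\rangle\neq0$. The assertion now follows from \eqref{Koop}.
\end{proof}

The reverse comparison rests on the classical push-forward formula for a projective bundle.

\begin{lem}\label{remove}
Let $\alpha'\in\A_{k'}$, and let $f$ be continuous and bounded below on $G_{N-1}$. Let $b$ be a continuous Hermitian form on $H^1$ such that
$$\E_N(W'\oplus\mathbb Cu)\geq f(W')+b(u)$$
for all $W'\in G_{N-1}$ and all unit vectors $u\perp W'$. Suppose that $b(u)\geq\lambda\lVert u\rVert^2$ whenever $u$ is orthogonal to a subspace $U\subset L^2$ of dimension at most $m$. Then
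$$e(k',m)\geq c(\alpha',f)+\lambda.$$
\end{lem}
\begin{proof}
The ring $\Lambda_{N-1}[t_N]$ is generated by $\Lambda_N$ and $t_N$, and $t_N$ is a root of the monic polynomial $\prod_i(T-t_i)\in\Lambda_N[T]$. Hence
\begin{equation}\label{expand}
\alpha'(t_1,\dots,t_{N-1})\,t_N^m=\sum_{j=0}^{N-1}\gamma_jt_N^j
\end{equation}
for some $\gamma_j\in\Lambda_N$. Put $\alpha:=\gamma_{N-1}$. Permuting the variables in \eqref{expand} and using Lagrange interpolation, we get
$$\alpha=\sum_{i=1}^N\frac{\alpha'(t_1,\dots,\widehat{t_i},\dots,t_N)\,t_i^m}{\prod_{l\neq i}(t_i-t_l)},$$
where the hat denotes omission.

We first check that $\alpha\in\A_k$. Let $\Delta_N:=\prod_{i<l}(t_l-t_i)$, whose leading monomial is $\prod_it_i^{i-1}$. Then
$$\Delta_N\alpha=\sum_{i=1}^Nt_i^m\,(\Delta_{N-1}\alpha')(t_1,\dots,\widehat{t_i},\dots,t_N)$$
over $\mathbb F_2$. The term with $i=N$ has leading monomial $\prod_it_i^{k_i}$. The other terms have degree $k_{N-1}<m$ in $t_N$. Thus $\alpha\in\A_k$.

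Let $A:=\{\E_N<c(\alpha',f)+\lambda\}$. By \eqref{vanish} it suffices to show that $\alpha$ vanishes on $A$. Consider the projective bundle
$$B:=\{(W,\ell):W\in A,\ \ell\subset W,\ \dim\ell=1\}$$
over $A$, and write $W':=W\cap\ell^\perp$. Send the elementary symmetric polynomials in $t_1,\dots,t_{N-1}$ to the Chern classes of the bundle $W'$, and send $t_N$ to the first Chern class of $\ell$. This defines a ring homomorphism $\Lambda_{N-1}[t_N]\to H^*(B)$. By the Whitney sum formula it agrees on $\Lambda_N$ with the pull-back from $A$.

Let $u$ denote a unit vector in $\ell$. By hypothesis $B$ is covered by the open sets
$$B_1:=\{f(W')<c(\alpha',f)\},\qquad B_2:=\{b(u)<\lambda\}.$$
The class $\alpha'$ vanishes on $B_1$ by \eqref{vanish}. On $B_2$ the orthogonal projection onto $U$ is injective on $\ell$. There the line bundle $\ell$ is therefore a pull-back from $\mathbb P(U)$, and so $t_N^m$ vanishes on $B_2$. (If $U=\{0\}$, then $B_2$ is empty.) Hence the left side of \eqref{expand} is zero in $H^*(B)$. By the Leray-Hirsch theorem, $H^*(B)$ is free over $H^*(A)$ with basis $1,t_N,\dots,t_N^{N-1}$. So every $\gamma_j$, and in particular $\alpha$, vanishes on $A$.
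\end{proof}

\subsection{Eigenvalues of the comparison operators}
For large $L$ let $b_L^+$ and $b_L^-$ be the forms of the operators
\begin{align*}
&h+\frac{N-1}{r-L-1}&&\text{on }H_0^1(\{r>4L\}),\\
&h+\frac{N-1}{r+L}\chi_L-\frac{1-\chi_L}{L}&&\text{on }H^1,
\end{align*}
respectively. Their negative spectra are discrete. For a form $b$, let $\mathcal N(b,\nu)$ be the number of its eigenvalues below $-q^2/(4\nu^2)$, counted with multiplicity.

\begin{lem}\label{Eig}
There is a constant $C$ such that, for all large $L$, all integers $n\geq0$ and all $n<\nu<n+1$,
$$\mathcal N(b_L^+,\nu)\geq P_n-CL^2\delta^{-2},\qquad\mathcal N(b_L^-,\nu)\leq P_n+CL^2\delta^{-2},$$
where $\delta:=\operatorname{dist}(\nu,\mathbb Z)$.
\end{lem}
\begin{proof}
For $r\geq4L$, both potentials differ from $-q/r$ by at most $CL/r^2$. Put $h_K:=-\Delta-q/r+K/r^2$. In the sector of angular momentum $l$, and provided $(l+\frac12)^2+K>0$, the radial eigenvalues of (the Friedrichs extension of) $h_K$ are
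\begin{equation}\label{hyd}
-\frac{q^2}{4(j+l_K+1)^2},\quad j=0,1,\dots,\qquad l_K:=\sqrt{(l+\tfrac12)^2+K}-\tfrac12.
\end{equation}
Each has multiplicity $2l+1$. For $R\geq4L$ choose smooth $\zeta,\xi$ with $\zeta^2+\xi^2=1$, $\xi=0$ for $r\leq R$, $\zeta=0$ for $r\geq2R$, and $\lvert\nabla\zeta\rvert^2+\lvert\nabla\xi\rvert^2\leq C_0/r^2$. Here $C_0$ is an absolute constant.

For $b_L^+$ take $R=4L$. Let $K_1\geq8qL$ be a large fixed multiple of $L$, so that $b_L^+\leq h_{K_1}$ on the domain of $b_L^+$. Since $-q/r+K_1/r^2\geq0$ on the support of $\zeta$, the IMS formula gives
$$b_L^+(\xi u)\leq\langle u,h_Ku\rangle,\qquad K:=K_1+C_0.$$
If $\langle u,h_Ku\rangle<\lambda\lVert u\rVert^2$ with $\lambda<0$, it follows that $\xi u\neq0$ and $b_L^+(\xi u)<\lambda\lVert\xi u\rVert^2$. Hence $\mathcal N(b_L^+,\nu)\geq\mathcal N(h_K,\nu)$. Note that $l_K\leq l+K/(2l+1)$.

For $b_L^-$ let $K\geq4qL$ be a large fixed multiple of $L$, and take $R=K/q$. The IMS formula gives
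$$b_L^-(u)\geq\langle\zeta u,(h-C/L)\zeta u\rangle+\langle\xi u,h_{-K}\xi u\rangle.$$
By the Cwikel-Lieb-Rozenblum bound \cite[Theorem XIII.12]{RS}, the Dirichlet operator $h-C/L$ on $\{r<2R\}$ has at most
$$C\int_{r<2R}(\lvert V\rvert+L^{-1})^{3/2}\leq CL^{3/2}$$
negative eigenvalues. So $\mathcal N(b_L^-,\nu)$ is at most $CL^{3/2}$ plus the corresponding number for the Dirichlet operator $h_{-K}$ on $\{r>R\}$.

We estimate the latter in each sector. If $(l+\frac12)^2\geq2K$, we remove the boundary condition and use \eqref{hyd}, where $l_{-K}\geq l-2K/(2l+1)$. Otherwise we drop the centrifugal term and use
$$\frac qr+\frac K{r^2}\leq\frac q{r-R},\quad r>R.$$
The resulting operator on $(R,\infty)$ has the eigenvalues $-q^2/(4(j+1)^2)$. This corresponds to replacing $l$ by $0$, and $0\geq l-4K/(2l+1)$ in the present case.

In all cases, therefore, we compare with a spectrum in which the hydrogenic quantum number $j+l+1$ is moved by at most $d_l:=4K/(2l+1)$, with $K\leq CL$. The unperturbed count is $\sum_{j+l+1<\nu}(2l+1)=P_n$. In sector $l$ the number of quantum numbers that can cross $\nu$ is zero if $d_l<\delta$, and at most $2d_l+1$ otherwise. The total error is at most
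$$\sum_{2l+1\leq4K/\delta}(2l+1)(2d_l+1)\leq CK^2\delta^{-2}.\qedhere$$
\end{proof}

\section{Proofs of Theorems}\label{sec4}
\begin{proof}[Proof of Theorem \ref{Main}]
\textit{Step 1}. Choose $\alpha\in\A_k$ with $c(\alpha)=e(k)$. Assertion (i) follows from Lemmas \ref{Gal} and \ref{Conv} with $d=2\lvert k\rvert$, $a=0$ and $s_j=0$.

\medskip
\noindent\textit{Step 2}. We prove (ii). By \eqref{Fock} and \eqref{Koop}, Lemma \ref{remove} applies with $f=\E_{N-1}$, $b(u)=\langle u,hu\rangle$ and $\lambda=\lambda_{k_N}$, where $U$ is spanned by the first $k_N$ eigenfunctions of $h$. Maximizing over $\alpha'\in\A_{k'}$ gives the lower bound.

For the upper bound, take $\alpha$ as in Step 1 and $\alpha'$ as in \eqref{top}. Let $z$ be the cycle given by Lemma \ref{Loc} for $\alpha'$. Take a fixed $(p+1)$-dimensional space of smooth radial functions supported in $4<r<8$, and let $U$ be its dilation by the factor $L$. As in \eqref{Newton},
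$$\langle u,\F(W')u\rangle\leq CL^{-2}-\frac q{8L}$$
for unit vectors $u\in U$. Lemma \ref{add} gives, for large $L$,
$$e(k)\leq c(\alpha')+Ce^{-\kappa L}+CL^{-2}-\frac q{8L}<c(\alpha')\leq e(k').$$

\medskip
\noindent\textit{Step 3}. We prove (iii). Put $\sigma:=t_1+\dots+t_N$. Then $\sigma\alpha\in\A_{(k',k_N+1)}$, and hence
$$e(k)=c(\alpha)\leq c(\sigma\alpha)\leq e(k',k_N+1).$$
Suppose that these numbers all equal $c$, and that only finitely many solutions have energy $c$. Choose $g_1,\dots,g_N$ such that
$$\mathcal D(W):=\lvert\det(\langle g_i,\varphi_l\rangle)_{i,l}\rvert^2$$
is positive at each of these solutions. A generic choice in the sum of the corresponding subspaces will do. Choose a smooth $\beta$ with $0\leq\beta\leq1$ and $\beta(0)=1$, such that $\psi:=\beta\circ\mathcal D$ vanishes on an open neighborhood $\mathcal U$ of these solutions.

For $s>0$ we have
$$\{\E_N+s\psi<c+s\}\subset\{\E_N<c\}\cup\{\mathcal D>0\}.$$
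The class $\alpha$ vanishes on $\{\E_N<c\}$. The tautological bundle is trivial on $\{\mathcal D>0\}$, so $\sigma$ vanishes there. Thus $c(\sigma\alpha,\E_N+s\psi)\geq c+s$, and equality holds because $\psi\leq1$.

Use Lemma \ref{Conv} with $d=2\lvert k\rvert+2$ to fix $\epsilon$ and $(X_j)$. By Lemma \ref{Gal} there are critical points $W_{j,s}$ of $\E_N+s\psi$ on $G_N(X_j)$, of index at most $d$, whose values tend to $c+s$ as $j\to\infty$. We claim that, for each sufficiently small $s$, $W_{j,s}\in\mathcal U$ for all large $j$. Otherwise we could choose $s_j\to0$ along a sequence $j\to\infty$ so that $W_{j,s_j}\notin\mathcal U$ and the values tend to $c$. Lemma \ref{Conv} would then give a solution of energy $c$ outside $\mathcal U$, which is impossible.

For small $s$ and large $j$, the $W_{j,s}$ are therefore critical points of $\E_N$ itself on $G_N(X_j)$, of index at most $d$. By Lemma \ref{Conv}, $c+s\in\Gamma(\epsilon)$ for all small $s>0$. This contradicts Lemma \ref{Ash}.
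\end{proof}

\begin{proof}[Proof of Theorem \ref{Order}]
Iterating Theorem \ref{Main} (ii), we obtain for $0\leq j<N$
\begin{equation}\label{iter}
e(k_1,\dots,k_j)+\sum_{i>j}\lambda_{k_i}\leq e(k)<e(k_1,\dots,k_j).
\end{equation}
Any sequence of distinct configurations has a subsequence along which, for some $j<N$, the entries $k_1,\dots,k_j$ are constant and $k_{j+1}\to\infty$. By \eqref{iter}, the energies along this subsequence converge to $e(k_1,\dots,k_j)$ and are strictly smaller than their limit.

It follows that no value is taken infinitely often, that $\Sigma_N$ contains no strictly decreasing sequence, and that its accumulation points lie in $T_{N-1}$, where
$$T_j:=\Sigma_0\cup\dots\cup\Sigma_j.$$
Conversely, \eqref{iter} shows that every element of $T_{N-1}$ is an accumulation point of $\Sigma_N$.

The same statements hold for fewer electrons. Hence $T_N$ is a compact well-ordered set with maximum $0$, and the derived set of $T_j$ is $T_{j-1}$ for $1\leq j\leq N$. So $T_N$ is order isomorphic, and homeomorphic, to an interval of ordinals $[0,\gamma]$ whose $N$-th derived set is $\{\gamma\}$. This derived set consists of the nonzero multiples of $\omega^N$ in the interval, so $\gamma=\omega^N$. Finally, $\Sigma_N$ is contained in $T_N\setminus\{0\}$ and contains all the isolated points of $T_N$. Both of these sets have order type $\omega^N$, and therefore so does $\Sigma_N$.
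\end{proof}

\begin{proof}[Proof of Theorem \ref{Ryd}]
Let $\epsilon,\kappa$ be the constants of Lemma \ref{Conv} for $N-1$ electrons and $d=2\lvert k'\rvert$. (If $N=1$, take $\epsilon=\kappa=1$.) Since $\A_{k'}$ is finite, Lemmas \ref{Stab} and \ref{Loc} hold uniformly for $\alpha'\in\A_{k'}$.

Suppose that \eqref{range} holds. By taking $C$ large we may assume that $n$ is as large as we need, that $\delta\geq1/n$, and that $(k',m)$ is a configuration. Put
$$L:=5\kappa^{-1}\log n,\qquad\lambda^\pm:=-\frac{q^2}{4(n\pm\delta/2)^2},$$
so that $e^{-\kappa L}=n^{-5}$. For large $C$, Lemma \ref{Eig} and \eqref{range} give
\begin{equation}\label{counts}
\mathcal N(b_L^+,n+\delta/2)\geq m+1,\qquad\mathcal N(b_L^-,n-\delta/2)\leq m.
\end{equation}

\medskip
\noindent\textit{Step 1}. We prove the upper bound. Let $\alpha\in\A_{(k',m)}$, let $\alpha'$ be as in \eqref{top}, and let $z$ be the cycle of Lemma \ref{Loc} for $\alpha'$. By \eqref{counts} there is a space $U\subset H_0^1(\{r>4L\})$ of dimension $p+1\leq m+1$ on which $b_L^+(u)\leq\lambda^+\lVert u\rVert^2$. Every $W'\in\lvert z\rvert$ is supported in $\{r\leq L+1\}$. Hence $W'\perp U$, and \eqref{Fock} gives $\langle u,\F(W')u\rangle\leq b_L^+(u)$ for $u\in U$. By Lemma \ref{add}, maximized over $\alpha$,
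\begin{equation}\label{up}
e(k',m)\leq e(k')+\lambda^++O(n^{-5}).
\end{equation}

\medskip
\noindent\textit{Step 2}. We prove the lower bound. Let $\varphi_1,\dots,\varphi_{N-1}$ be an orthonormal basis of an arbitrary $W'\in G_{N-1}$, and let $u\perp W'$ be a unit vector. In the integral defining $D(\varphi_i,u)$, keep only the region $\lvert y\rvert<L\leq\lvert x\rvert$ and its mirror image. These two regions are disjoint and contribute equally. Hence
\begin{align*}
D(\varphi_i,u)&\geq\int_{\lvert x\rvert\geq L}\int_{\lvert y\rvert<L}\frac{\lvert u(x)\varphi_i(y)-\varphi_i(x)u(y)\rvert^2}{\lvert x\rvert+L}\,dydx\\
&\geq\int\frac{\chi_L\lvert u\rvert^2}{r+L}-\frac{\lVert\chi_L\varphi_i\rVert^2}{2L}-\frac1L\lVert\chi_L\varphi_i\rVert\,\lVert(1-\chi_L)u\rVert.
\end{align*}
In the second line we expanded the square, dropped the nonnegative term $\lvert\varphi_i(x)u(y)\rvert^2$, and used $\lvert x\rvert+L\geq2L$ and the Cauchy-Schwarz inequality. Now sum over $i$ and use
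$$\sum_i\lVert\chi_L\varphi_i\rVert\,\lVert(1-\chi_L)u\rVert\leq\frac N4\mu_L(W')+\lVert(1-\chi_L)u\rVert^2.$$
Together with \eqref{Koop} this gives
$$\E_N(W'\oplus\mathbb Cu)\geq\E_{N-1}(W')-\frac NL\mu_L(W')+b_L^-(u).$$

By \eqref{counts}, $b_L^-\geq\lambda^-$ on the orthogonal complement of a space of dimension at most $m$. Choose $\alpha'\in\A_{k'}$ with $c(\alpha')=e(k')$, and apply Lemma \ref{remove} with $f=\E_{N-1}-(N/L)\mu_L$. Since $N/L\leq\epsilon$ for large $n$, Lemma \ref{Stab} gives $c(\alpha',f)\geq e(k')-O(n^{-5})$. Therefore
\begin{equation}\label{low}
e(k',m)\geq e(k')+\lambda^--O(n^{-5}).
\end{equation}

\medskip
\noindent\textit{Step 3}. The distance between $\lambda^\pm$ and $-q^2/(4(n\pm\delta)^2)$ is at least a positive constant times $\delta n^{-3}\geq n^{-4}$. The errors in \eqref{up} and \eqref{low} are uniform in $m$ and $\delta$, so for large $n$ these bounds imply $\lvert\nu(m)-n\rvert\leq\delta$.

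In particular, every shell with large $n$ contains an index $m$ with $\lvert\nu(m)-n\rvert\leq1/2$. By Theorem \ref{Main} (iii), $\nu$ is nondecreasing. Hence $\lvert\nu(m)-n\rvert\leq3/2$ for all $P_{n-1}\leq m<P_n$ when $n$ is large. Since $(3m)^{1/3}=n+O(1)$ for these $m$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Count}]
For (i), choose $k'$ with $e(k')=\tau$. After enlarging $C$, the integers $m$ satisfying \eqref{range} number at least $n^2-C\delta^{-2}(\log n)^2$. By Theorems \ref{Main} (i) and \ref{Ryd}, each $e(k',m)$ with such an $m$ is a critical value in the stated interval. Either these values are all different, or two consecutive ones coincide. In the second case the interval contains the energies of infinitely many solutions, by Theorem \ref{Main} (iii).

For (ii), choose $\eta$ with $[\tau-\eta,\tau]\cap T_{N-1}=\{\tau\}$. Since $\tau$ is isolated in $T_{N-1}$, it does not belong to $\Sigma_j$ for any $j<N-1$. The subsequence argument following \eqref{iter} then shows that all but finitely many configurations with $\tau-\eta\leq e(k)<\tau$ satisfy $e(k')=\tau$. For each of the $g$ possible $k'$, the inequality $e(k',m)\leq\tau-s$ means $\nu(m)\leq q/(2\sqrt s)$. By Theorem \ref{Ryd} this holds for $q^3/(24s^{3/2})+O(s^{-1})$ values of $m$, and only finitely many of these have $e(k',m)<\tau-\eta$.
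\end{proof}

\end{document}
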